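# Speed correction, finger selection and global stability for phase-field fronts in stratified media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni, Muratov and Novaga proved that the speed $c_\varepsilon$ of the variational Allen–Cahn front in a stratified cylinder tends to the maximal speed $c$ of a forced mean curvature flow, and that the profiles converge along subsequences. Under the same hypotheses, in every dimension, we prove $c_\varepsilon=c+\varepsilon\Lambda_*+o(\varepsilon)$ with an explicit $\Lambda_*$, and derive a rule that selects the limit profile. The whole family of profiles converges generically, but a smooth example shows that it does not always converge. We also prove that the diffuse front attracts front-like solutions without any uniqueness or nondegeneracy hypothesis.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n-1}$, $n\ge2$, be a bounded connected $C^2$ domain, and write $x=(y,z)\in\Sigma=\Omega\times\mathbb R$. We study
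$$\varepsilon u_t=\varepsilon\Delta u+\varepsilon^{-1}f(u)+a(y,u)\quad\text{in }\Sigma \tag{1}$$
with Neumann boundary conditions. Put
$$W(u)=-\int_0^uf,\qquad q=\sqrt{2W},\qquad \phi(u)=\int_0^uq,\qquad \sigma=\phi(1),$$
$$G(y,u)=\int_0^ua(y,s)\,ds,\qquad g=G(\cdot,1),\qquad k=g/\sigma .$$
We assume only the standing Assumptions 1–3 of [CMN], for some $\alpha\in(0,1]$:

* **(A1)** $a,a_u\in C^\alpha_{loc}(\overline\Omega\times\mathbb R)$ and $a(\cdot,0)=0$.
* **(A2)** $f\in C^{1,\alpha}_{loc}$, $f(0)=f(1)=0$, $f'(0),f'(1)<0$, $W(1)=0$, $W>0$ off $\{0,1\}$, and $\liminf_{|u|\to\infty}W>0$.
* **(A3)** $\int_\omega k>\operatorname{Per}(\omega,\Omega)$ for some $\omega\subseteq\Omega$.

For $c'>0$, let $L^2_{c'}$ and $H^1_{c'}$ be the spaces on $\Sigma$ with weight $e^{c'z}$, and set
$$\Phi^\varepsilon_{c'}(u)=\int_\Sigma e^{c'z}e_\varepsilon(u)\,dx,\qquad e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon-G(y,u).$$

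### 1.1 Known results

We use the following results of [CMN], numbered as in the arXiv version.

**(K1) Sharp fronts** (Lemma 4.4, Proposition 4.7). There is a unique $c>0$ with the following property. Write $d\mu=e^{cz}dx$ on $\Sigma$, let $\pi_E$ be the measure $e^{cz}\mathcal H^{n-1}$ restricted to $\partial^*E\cap\Sigma$, and let $P(E)=\pi_E(\Sigma)$. Then
$$F(E):=P(E)-\int_Ek\,d\mu\ge0\qquad\text{whenever }\mu(E)<\infty,$$
with equality for some set of positive measure. We call such sets *fronts*.

A front $S$ is bounded above in $z$. Let $A,A'\subset\overline\Sigma$ be the essential supports of $\chi_S$ and $\chi_{\Sigma\setminus S}$, and let $\Gamma=A\cap A'$ be the interface. Uniformly for $x\in\Gamma$ and small $r$, both $S$ and $\Sigma\setminus S$ have volume at least $r^n/C$ in $B(x,r)$.

**(K2) Fingers** (Theorem 4.8; see also [CN, Section 3]). There are finitely many disjoint open connected sets $\omega_1,\dots,\omega_N\subseteq\Omega$ and sets $S_i=\{y\in\omega_i,\ z<\psi_i(y)\}$, with $\psi_i\in C^2(\omega_i)$ and $\sup\psi_i=0$, such that the fronts are exactly the nonempty unions of vertical translates of some of the $S_i$. We call the $S_i$ *fingers*.

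**(K3) Diffuse fronts** (Theorem 3.5). For small $\varepsilon$ there is $c_\varepsilon>0$ such that $\Phi^\varepsilon_{c_\varepsilon}\ge0$ on $H^1_{c_\varepsilon}\cap L^\infty$. Its zeros are $0$ and the translates of one profile $\bar u_\varepsilon$, which is a Lipschitz classical traveling wave of (1) with speed $c_\varepsilon$. On $\overline\Sigma$ one has $0<\bar u_\varepsilon\le1+C\varepsilon$ and $\partial_z\bar u_\varepsilon<0$. The profile tends uniformly to $0$ as $z\to+\infty$. As $z\to-\infty$ it tends uniformly to an equilibrium $v_\varepsilon(y)$ with $\int_\Omega e_\varepsilon(v_\varepsilon)<0$. We normalize $\max_y\bar u_\varepsilon(y,0)=\frac12$.

**(K4) The main theorem of [CMN]** (Theorem 5.3). One has $c_\varepsilon\to c$. Every sequence $\varepsilon\to0$ has a subsequence along which $\bar u_\varepsilon\to\chi_S$, in $L^1_{loc}$ and locally uniformly off the interface, where $S$ is a front with $\sup_Sz=0$.

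Convergence of the whole family $\bar u_\varepsilon$, and attraction of front-like solutions, are proved in [CMN, Theorems 5.3(iii), 5.5] under an additional Assumption 4, which forces $N=1$ and $\omega_1=\Omega$. The attraction result rests on [MN2], which gives exponential convergence under nondegeneracy hypotheses, including strict linear stability of $v_\varepsilon$.

To my knowledge these remain the best results for (1). The paper [CMN2] extends the qualitative limit to models with transport, and [GK] studies head and tail speeds of the sharp flow. The interface error estimates of [AHM] concern smooth flows on finite time intervals. The closest higher-order result is the second-order $\Gamma$-limit of Leoni and Murray [LM]. It treats the homogeneous mass-constrained energy for $n\le7$, under a regularity hypothesis on the isoperimetric profile.

### 1.2 New results

Define
$$m(y,s)=\frac{G(y,s)-k(y)\phi(s)}{q(s)},\qquad \tau(y)=\int_0^1m(y,s)\,ds,\qquad \beta(y)=\frac{a(y,1)^2}{2W''(1)}.$$
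Taylor expansion at the wells shows that $m$ extends continuously to $\overline\Omega\times[0,1]$, with
$$|m(y,s)|\le Cs,\qquad \tfrac12m(y,1)^2=\beta(y). \tag{2}$$
For a front $S$ with outer normal $\nu$, put
$$\mathcal N(S)=\int\tau\,d\pi_S+\int_S\beta\,d\mu,\qquad \mathcal D(S)=\sigma\int\nu_z^2\,d\pi_S,\qquad \Lambda(S)=c\,\frac{\mathcal N(S)}{\mathcal D(S)}.$$
Here $\mathcal D(S)>0$ because $\int\nu_z\,d\pi_S=c\mu(S)$. The ratio $\Lambda$ is invariant under vertical translations.

**Theorem A (speed and selection).** *Assume (A1)–(A3). Then*
$$c_\varepsilon=c+\varepsilon\Lambda_*+o(\varepsilon),\qquad \Lambda_*=\max_{S\text{ front}}\Lambda(S)=\max_{1\le i\le N}\Lambda(S_i).$$
*Every limit in (K4) consists only of fingers with $\Lambda(S_i)=\Lambda_*$. If exactly one finger $S_i$ has this property, the whole family $\bar u_\varepsilon$ converges to $\chi_{S_i}$.*

The resulting rate $|c_\varepsilon-c|\le C\varepsilon$ is optimal. For $f=u(1-u)(u-\frac12)$ and $a=u$, the front is flat, $c=3\sqrt2$, $\tau=-1/\sqrt2$ and $\beta=1$. Hence $\Lambda_*=(c\tau+\beta)/\sigma=-12\sqrt2$. This agrees with the explicit planar wave speed $3(\sqrt{1+16\varepsilon}-1)/(4\sqrt2\,\varepsilon)$.

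**Theorem B (when subsequences are needed).**

1. *Fix $\Omega,f,g$, and let $a$ vary subject to (A1) and $\int_0^1a\,du=g$. Uniqueness of the maximizing finger is stable under perturbations that are small in $C(\overline\Omega\times[0,1])$, and it can be achieved by an arbitrarily $C^\infty$-small perturbation. Every finger is the unique maximizer for some $a$.*
2. *There are $C^\infty$ data satisfying (A1)–(A3), with $n=2$, for which $\bar u_\varepsilon$ has two subsequential limits that are not translates of each other.*

Thus, when $N\ge2$, the limiting geometric flow does not determine the limit profile.

**Theorem C (global stability).** *Assume (A1)–(A3), and fix $\delta>0$ with $(1-u)f(u)>0$ for $0<|u-1|\le\delta$. The following holds for all small $\varepsilon$. Let $u$ solve (1) with continuous datum $u_0\in L^2_{c_\varepsilon}$, $0\le u_0\le1+\delta$. As $t\to\infty$, the function $u(y,z+c_\varepsilon t,t)$ converges either to $0$ or to a single translate $\bar u_\varepsilon(y,z-R_\varepsilon)$. The convergence holds in $H^1_{c_\varepsilon}$ and uniformly on each set $\{z\ge-M\}$. The second alternative holds whenever*
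$$\liminf_{z\to-\infty}\ \inf_{y\in\Omega} u_0(y,z)\ge1-\delta. \tag{3}$$

For data satisfying (3), the leading edge $\sup\{z:\max_yu>\frac12\}$ is therefore $c_\varepsilon t+R_\varepsilon+o(1)$, with no logarithmic drift. If $S_i$ is the only maximizing finger, then
$$\lim_{\varepsilon\to0}\lim_{t\to\infty}u(y,z+c_\varepsilon t+R_\varepsilon,t)=\chi_{S_i}\quad\text{in }L^1_{loc}.$$
This contains [CMN, Theorem 5.5]. By Theorem B(2), the double limit can fail to exist without some such condition.

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. Preliminaries

Write
$$\Phi_\varepsilon=\Phi^\varepsilon_c,\qquad T_\varepsilon(u)=\frac\varepsilon2\int u_z^2\,d\mu,\qquad \lambda_\varepsilon=\frac{c_\varepsilon^2}{c^2}-1 .$$
By (K4), $\lambda_\varepsilon\to0$. Rescaling $z$ in (K3), as in [MN1] and [CMN, Lemma 5.2], gives
$$\Phi_\varepsilon(u)+\lambda_\varepsilon T_\varepsilon(u)\ge0\qquad\text{for all }u\in H^1_c\cap L^\infty, \tag{4}$$
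with equality for $\tilde u_\varepsilon(y,z)=\bar u_\varepsilon(y,cz/c_\varepsilon)$.

On $\{z>0\}$ we have $\tilde u_\varepsilon\le\frac12$, so $W/\varepsilon-G\ge\kappa\tilde u_\varepsilon^2/\varepsilon$ there. On $\{z<0\}$ we have $W/\varepsilon-G\ge-C$. Equality in (4) therefore gives
$$\varepsilon\int|\nabla\tilde u_\varepsilon|^2d\mu+\frac1\varepsilon\int_{\{z>0\}}\tilde u_\varepsilon^2\,d\mu\le C. \tag{5}$$
Consequently, along a subsequence as in (K4),
$$\tilde u_\varepsilon\to\chi_S\ \text{ in }L^2(\mu),\qquad \Phi_\varepsilon(\tilde u_\varepsilon)\to0. \tag{6}$$

We also use the Modica–Mortola identity
$$\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon=|\nabla\phi(u)|+\frac{D^2}{2\varepsilon},\qquad D=q(u)-\varepsilon|\nabla u|. \tag{7}$$

**Lemma 1.** *Let $S$ be a front.*

*(a) If $\mu(E_j\triangle S)\to0$ and $F(E_j)\to0$, then $\int h\,d\pi_{E_j}\to\int h\,d\pi_S$ for every $h\in C(\overline\Omega)$.*

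*(b) If $u_\varepsilon\in H^1_c$, $0\le u_\varepsilon\le2$, $u_\varepsilon\to\chi_S$ in $L^2(\mu)$ and $\Phi_\varepsilon(u_\varepsilon)\to0$, then $T_\varepsilon(u_\varepsilon)\to\frac12\mathcal D(S)$.*

*Proof.* We use Reshetnyak's theorem [AFP, Theorem 2.39]: if finite vector measures converge weakly-\* and their total masses converge, then the integrals of bounded continuous functions of position and direction converge.

(a) The hypotheses give $P(E_j)\to P(S)$. Apply the theorem to $e^{cz}D\chi_{E_j}$.

(b) We follow Luckhaus and Modica [LuM]. Since $|a|\le Cu$, we have $\int G(y,u_\varepsilon)\,d\mu\to\int_Sg\,d\mu=\sigma P(S)$. By (7) and lower semicontinuity,
$$\int|\nabla\phi(u_\varepsilon)|\,d\mu\to\sigma P(S),\qquad \frac1\varepsilon\int D^2d\mu\to0 .$$
As $\varepsilon\int|\nabla u_\varepsilon|^2d\mu$ is bounded, Cauchy–Schwarz shows that $\varepsilon|\nabla u_\varepsilon|^2-|\nabla\phi(u_\varepsilon)|=-D|\nabla u_\varepsilon|$ tends to $0$ in $L^1(\mu)$. Multiply by $(\partial_zu_\varepsilon)^2/|\nabla u_\varepsilon|^2$ and apply the theorem to $e^{cz}\nabla\phi(u_\varepsilon)\,dx$. ∎

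## 3. The lower bound for the energy

**Proposition 2.** *Let $S$ be a front. If $u_\varepsilon\in H^1_c$, $0\le u_\varepsilon\le2$ and $u_\varepsilon\to\chi_S$ in $L^2(\mu)$, then*
$$\liminf\varepsilon^{-1}\Phi_\varepsilon(u_\varepsilon)\ge-\mathcal N(S).$$

*Proof.* Pass to a sequence realizing the lower limit. Write $u=u_\varepsilon$, $\ell=1-\varepsilon^{2/3}$ and $v=\min(u,\ell)$. We claim that almost everywhere, with a uniform $o(\varepsilon)$,
$$e_\varepsilon(u)\ge|\nabla\phi(v)|-k\phi(v)-\varepsilon m(y,v)|\nabla v|-\frac\varepsilon2m(y,v)^2-o(\varepsilon)u^2. \tag{8}$$

On $\{u<\ell\}$ we have $G=k\phi+mD+\varepsilon m|\nabla u|$. So (8) follows from (7) and $D^2/(2\varepsilon)-mD\ge-\varepsilon m^2/2$.

On $\{u\ge\ell\}$ we have $\nabla v=0$ a.e. The quantity $W(u)/\varepsilon-G(y,u)+g(y)$ is nonnegative unless $|u-1|\le C\varepsilon$. In that range it equals
$$\frac{W''(1)}{2\varepsilon}(u-1)^2-a(y,1)(u-1)+o(\varepsilon)\ge-\varepsilon\beta-o(\varepsilon).$$
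Moreover $k\phi(\ell)=g+O(\varepsilon^{4/3})$, and $\frac12m(\cdot,\ell)^2\to\beta$ uniformly. This proves (8).

Let $E_s=\{u>s\}$. Integrating (8), and using the coarea formula and (2), we get
$$\frac{\Phi_\varepsilon(u)}\varepsilon\ge\int_0^\ell j_\varepsilon(s)\,ds-\int_S\beta\,d\mu-o(1),\qquad j_\varepsilon(s)=\frac{q(s)}\varepsilon F(E_s)-\int m(y,s)\,d\pi_{E_s}.$$
On $(0,\ell)$ we have $q(s)\ge\kappa\varepsilon^{2/3}s$. Also $P(E_s)\le F(E_s)+C\mu(E_s)$ and $F\ge0$. Hence, for small $\varepsilon$,
$$j_\varepsilon(s)\ge\frac{q(s)}{2\varepsilon}F(E_s)-Cs\,\mu(E_s). \tag{9}$$

Next, $\int_0^12s\,\mu(E_s\triangle S)\,ds=\int|\min(u,1)^2-\chi_S|\,d\mu\to0$. So the last term of (9) converges in $L^1(0,1)$. After passing to a subsequence, $\mu(E_s\triangle S)\to0$ for a.e. $s$.

Fix such an $s$. Along any further subsequence on which $j_\varepsilon(s)$ is bounded above, (9) forces $F(E_s)\to0$. Lemma 1(a) thus gives $\liminf j_\varepsilon(s)\ge-\int m(y,s)\,d\pi_S$. Fatou's lemma, applied to $j_\varepsilon+Cs\mu(E_s)$, completes the proof. ∎

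## 4. Parallel sets of a front

Fix a front $S$, with $A,A',\Gamma$ as in (K1). Put
$$d=\operatorname{dist}(\cdot,A)-\operatorname{dist}(\cdot,A'),\qquad S^t=\{x\in\Sigma:d(x)<t\}.$$
The matching upper bound requires $F(S^t)=o(t)$. The interface may be unbounded and may meet a nonconvex wall, and in high dimensions it need not be uniformly regular. We therefore avoid normal coordinates and use only minimality and the density estimates.

**Proposition 3.** *There are $t_0>0$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that*
$$0\le F(S^t)\le C|t|\big(|t|^\alpha+\varpi(|t|)\big)\qquad\text{for a.e. }|t|<t_0 .$$

*Proof.* **Step 1: measure estimates.** Any two points of $\overline\Sigma$ are joined in $\overline\Sigma=A\cup A'$ by a path of length at most $C_0$ times their distance. Hence
$$|d|\le\operatorname{dist}(\cdot,\Gamma)\le C_0|d|\quad\text{on }\overline\Sigma.$$
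The density estimates and the relative isoperimetric inequality give
$$\mathcal H^{n-1}\big(\partial^*S\cap\Sigma\cap B(x,r)\big)\ge\kappa r^{n-1}\qquad(x\in\Gamma,\ r\text{ small}). \tag{10}$$
By the density theorem [AFP, Theorem 2.56], $\Gamma$ agrees with $\partial^*S\cap\Sigma$ up to an $\mathcal H^{n-1}$-null set. In particular $|\Gamma|=0$, $|\nabla d|=1$ a.e. in $\Sigma$, and $\mu(S^t\triangle S)\to0$ as $t\to0$. Also $\mathcal H^{n-1}(\Gamma\cap\partial\Sigma)=0$, so
$$\varpi(t):=\int_{\partial\Sigma\cap\{\operatorname{dist}(\cdot,\Gamma)\le(C_0+1)t\}}e^{cz}\,d\mathcal H^{n-1}\longrightarrow0\quad\text{as }t\downarrow0 .$$
Let $b$ be the signed distance to $\partial\Sigma$, positive inside. It is $C^2$ near $\partial\Sigma$. Projecting onto $\partial\Sigma$ gives
$$\mu(\{b\le r,\ |d|\le t\})\le Cr\,\varpi(t)\qquad(0<r\le t\text{ small}). \tag{11}$$

We also have
$$\limsup_{r\downarrow0}\frac{\mu(\{|d|<r\})}{2r}\le P(S). \tag{12}$$
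To see this, fix a compact set $\mathcal K\subset\Sigma$. By (10) and the Vitali covering lemma, the points within distance $C_0r$ of $\Gamma\setminus\mathcal K$ contribute at most $C\pi_S(\Sigma\setminus\operatorname{int}\mathcal K)$ to the upper limit. For small $r$, the other points of $\{|d|<r\}$ lie within distance $r$ of $\Gamma\cap\mathcal K$. A compact rectifiable set satisfying the density bound (10) has Minkowski content equal to its $\mathcal H^{n-1}$ measure [AFP, Theorem 2.104]. Applying this to the parts of $\Gamma\cap\mathcal K$ in thin horizontal slabs, we find that these points contribute at most $P(S)$. Exhausting $\Sigma$ by sets $\mathcal K$ proves (12).

By coarea and (12), $\limsup_{r\downarrow0}\frac1{2r}\int_{-r}^rF(S^s)\,ds\le F(S)=0$. Since $F\ge0$,
$$\operatorname*{ess\,lim\,inf}_{s\downarrow0}F(S^{s})=\operatorname*{ess\,lim\,inf}_{s\downarrow0}F(S^{-s})=0. \tag{13}$$

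**Step 2: a differential inequality.** Let $\rho=\operatorname{dist}(\cdot,A)$. Off $A$ it is locally semiconcave, with $D^2\rho\le I/\rho$. So it has a second-order expansion a.e., and the singular part of $\Delta\rho$ is nonpositive.

Let $x\in\Sigma\setminus A$ be a point of second-order expansion, with gradient $e$, Hessian $H$, and $\rho(x)$ small. Its nearest point in $A$ is $x'=x-\rho(x)e$. Since $\rho$ is affine on $[x',x]$, we have $He\cdot e=0$. We claim that
$$\operatorname{tr}H+c\,e_z\le k(x')\qquad\text{if }x'\in\Sigma,\text{ or if }x'\in\partial\Sigma\text{ and }e\cdot\nabla b(x')>0, \tag{14}$$
where $e_z$ is the last component of $e$.

We translate the test function to $x'$, a device familiar from viscosity theory (see, e.g., [ESS]). For $\lambda>0$ put
$$\varphi(x'+v)=e\cdot v+\tfrac12(H-\lambda I)v\cdot v,\qquad X=\nabla\varphi/|\nabla\varphi| .$$
If $x'+v\in A$, then $\rho(x+v)\le\rho(x)$. Thus $\varphi(x'+v)\le-\lambda|v|^2/4$ on $A\cap B$, for a small ball $B$ centered at $x'$. The sets $E=S\cap B\cap\{\varphi>-\eta\}$ therefore have positive measure and shrink to $x'$ as $\eta\downarrow0$.

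Let $I_1$ and $I_2$ be the $e^{cz}$-weighted areas of $\partial^*S\cap\Sigma\cap B\cap\{\varphi>-\eta\}$ and of $S\cap B\cap\{\varphi=-\eta\}$. For a.e. small $\eta$, the inequality $F(S)\le F(S\setminus E)$ reads $I_1-I_2\le\int_Ek\,d\mu$. The outer normal of $E$ on $\{\varphi=-\eta\}$ is $-X$. Under the hypothesis of (14), the flux of $X$ through $\partial^*E\cap\partial\Sigma$ is nonpositive. The divergence theorem gives
$$\int_E(\operatorname{div}X+cX_z)\,d\mu\le I_1-I_2\le\int_Ek\,d\mu .$$
Divide by $\mu(E)$ and let $\eta\to0$. Since $\operatorname{div}X(x')=\operatorname{tr}H-(n-1)\lambda$, letting $\lambda\to0$ proves (14).

Taylor's formula for $b$ gives a constant $K$ such that, for $x$ near $\partial\Sigma$,
$$0\le b(x')\le b(x)-\rho\,e\cdot\nabla b(x)+K\rho^2, \tag{15}$$
$$b(x)\le\rho\,e\cdot\nabla b(x')+K\rho^2\qquad\text{if }x'\in\partial\Sigma. \tag{16}$$
By (16), inequality (14) applies whenever $b(x)>K\rho(x)^2$. Elsewhere we use $D^2\rho\le I/\rho$. Thus, in distributions on $\Sigma\cap\{0<\rho<t_0\}$,
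$$\Delta\rho+c\rho_z\le k+C\rho^\alpha+\frac C\rho\,\chi_{\{b\le K\rho^2\}}. \tag{17}$$

**Step 3: integration.** Let $0<s<t<t_0$, and let $0\le\zeta\le1$ be Lipschitz with support in $[s,t]$. Test (17) with $e^{cz}\zeta(\rho)\min(b/r,1)$. This is admissible because it vanishes on $\partial\Sigma$ and its support is bounded above in $z$. Now let $r\downarrow0$. There are three error terms.

* By (15), $\nabla\rho\cdot\nabla b\le b/\rho+K\rho$. By (11), the wall term $r^{-1}\int_{\{b<r\}}\zeta\,\nabla\rho\cdot\nabla b\,d\mu$ has upper limit at most $Ct\varpi(t)$.
* By (12), the term $C\rho^\alpha$ contributes at most $Ct^{1+\alpha}$.
* By (11), the last term of (17) contributes at most $C2^{-j}t\varpi(t)$ on $\{2^{-j-1}t<\rho\le2^{-j}t\}$. Its total contribution is at most $Ct\varpi(t)$.

By coarea we obtain
$$-\int\zeta'(t')P(S^{t'})\,dt'\le\int\zeta(\rho)k\,d\mu+Ct\big(t^\alpha+\varpi(t)\big).$$
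Letting $\zeta\to\chi_{(s,t)}$ gives $F(S^t)\le F(S^s)+Ct(t^\alpha+\varpi(t))$ for a.e. $s<t$. Together with (13), this proves the result for $t>0$.

For $t<0$, repeat Steps 2 and 3 with $\Sigma\setminus S$, $A'$, $-k$ in place of $S$, $A$, $k$, using $F(S)\le F(S\cup E)$. ∎

## 5. Proofs of Theorems A and B(1)

**Proposition 4.** *For each front $S$ and each $h\in C^1(\overline\Omega)$, there are $u_\varepsilon\in H^1_c$ with $0\le u_\varepsilon\le2$ and $u_\varepsilon\to\chi_S$ in $L^2(\mu)$, such that*
$$\lim_{\varepsilon\to0}\frac{\Phi_\varepsilon(u_\varepsilon)}\varepsilon=-\mathcal N(S)+\frac{W''(1)}2\int_S\Big(h-\frac{a(y,1)}{W''(1)}\Big)^2d\mu .$$

*Proof.* Let $\gamma'=-q(\gamma)$ with $\gamma(0)=\frac12$, so that $q(\gamma(t))\le Ce^{-\kappa|t|}$. Put $v=\gamma(d/\varepsilon)$. Since $d\ge z-C$ for large $z$, we have $v\in H^1_c$ for small $\varepsilon$, and $v\to\chi_S$ in $L^2(\mu)$.

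For bounded continuous $H$ on $\overline\Omega\times(0,1)$, the coarea formula gives
$$\frac1\varepsilon\int H(y,v)q(v)\,d\mu=\int_{\mathbb R}q(\gamma(t))\int H(y,\gamma(t))\,d\pi_{S^{\varepsilon t}}\,dt\ \longrightarrow\ \int\!\!\int_0^1H(y,s)\,ds\,d\pi_S. \tag{18}$$
On $\{|\varepsilon t|<t_0\}$ the limit follows from Proposition 3, Lemma 1(a) and dominated convergence. The remaining part is at most $C\varepsilon^{-1}\int_{\{|d|\ge t_0\}}e^{-\kappa|d|/\varepsilon}d\mu$, which is exponentially small.

For $v$ we have $D=0$ in (7). Therefore
$$\Phi_\varepsilon(v)=\int_{\mathbb R}q(\gamma(t))^2F(S^{\varepsilon t})\,dt-\int m(y,v)q(v)\,d\mu. \tag{19}$$
The first term is $o(\varepsilon)$ by Proposition 3. Its tail is exponentially small by the preceding bound and $\mu(S^t)\le Ce^{c|t|}$. By (18), $\Phi_\varepsilon(v)=-\varepsilon\int\tau\,d\pi_S+o(\varepsilon)$.

As in [LM], the bulk value must also be corrected. Set $u_\varepsilon=(1+\varepsilon h)v$. Using $\varepsilon|\nabla v|=q(v)$ and Taylor's formula, we get, uniformly,
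$$e_\varepsilon(u_\varepsilon)-e_\varepsilon(v)=h\big(q(v)^2+vW'(v)\big)+\varepsilon\Big(\tfrac12h^2v^2W''(v)-hv\,a(y,v)\Big)+O(\varepsilon q(v))+o(\varepsilon)v^2 .$$
The first term is $H(y,v)q(v)$ with $H=h(y)(sq(s))'$. This $H$ is bounded and has zero integral in $s$, so by (18) the term contributes $o(\varepsilon)$. The two error terms also contribute $o(\varepsilon)$. The remaining term contributes
$$\varepsilon\int_S\big(\tfrac12h^2W''(1)-h\,a(y,1)\big)\,d\mu+o(\varepsilon).$$
Completing the square proves the proposition. ∎

**Proof of Theorem A.** Note that $\lambda_\varepsilon=(2/c+o(1))(c_\varepsilon-c)$. Insert the functions of Proposition 4 in (4), use Lemma 1(b), and let $h\to a(\cdot,1)/W''(1)$ uniformly. This gives
$$\liminf_{\varepsilon\to0}\frac{c_\varepsilon-c}\varepsilon\ge\Lambda(S')\qquad\text{for every front }S'.$$

Now take a subsequence as in (K4), with limit $S$. We have $\lambda_\varepsilon=-\Phi_\varepsilon(\tilde u_\varepsilon)/T_\varepsilon(\tilde u_\varepsilon)$. By (6), Lemma 1(b) and Proposition 2, along this subsequence
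$$\limsup\frac{c_\varepsilon-c}\varepsilon\le\Lambda(S).$$
Hence $S$ maximizes $\Lambda$ among all fronts. Every sequence has such a subsequence, so the expansion follows.

Finally, write a front as a disjoint union $S=\bigcup S_i'$ of translated fingers. Then $P(S)=\int_Sk\,d\mu=\sum P(S_i')$, so there is no cancellation in $D\chi_S=\sum D\chi_{S_i'}$. Thus $\mathcal N$ and $\mathcal D$ are additive, and $\Lambda(S)$ is an average of the corresponding $\Lambda(S_i)$ with positive weights. The remaining assertions follow, the translation being fixed by $\sup_Sz=0$. ∎

**Proof of Theorem B(1).** The speed $c$ and the fingers depend only on $\Omega$ and $k$. If $a$ and $\hat a$ have the same $g$, then $|G-\hat G|\le\|a-\hat a\|_\infty\min(s,1-s)$ for $s\in[0,1]$. So each $\Lambda(S_i)$ is continuous in $a$, which gives stability.

Choose nonnegative, nonzero $\varphi\in C_c^\infty(\omega_i)$ and $\zeta\in C_c^\infty(0,1)$. Replacing $a$ by $a+t\varphi(y)\zeta'(u)$ preserves $g$, $\beta$ and all $\Lambda(S_j)$ with $j\ne i$. It increases $\Lambda(S_i)$ by a positive multiple of $t$. If $S_i$ is already a maximizer, every $t>0$ makes it the only one. For arbitrary $i$, a large $t$ does so. ∎

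## 6. Proof of Theorem B(2)

Take $\Omega=(-\frac53,\frac53)$, $f=u(1-u)(u-\frac12)$ and $k=3(y^2-1)$. Then $\int_1^{5/3}k=\frac{44}{27}>1$, so (A3) holds, while $\int_\Omega k=-\frac{20}{27}<0$.

Let $\varphi$ be smooth and odd, zero on $[-1,1]$ and positive for $y>1$. Let $0\le\zeta\in C_c^\infty(\frac12,2)$ with $\zeta(1)=1$. Put
$$\Theta(u)=\sum_{j\ge1}(-1)^je^{-j^2}\zeta\big(8^j(u-1)\big),$$
$$a(y,u)=6\sigma k(y)u(1-u)+\tfrac12(3u^2-2u)+\varphi(y)\Theta'(u).$$
The summands of $\Theta$ have disjoint supports, and $\Theta$ is smooth and vanishes for $u\le1$. Thus $a$ is smooth, $g=\sigma k$, and $a(y,1)=\frac12=W''(1)$.

Let $\varepsilon=8^{-j}$, with $j\to\infty$ of fixed parity. Pass to a subsequence along which $u:=\bar u_\varepsilon\to\chi_S$.

**Step 1: the bulk value.** At a maximum point of $v_\varepsilon$ we have $f+\varepsilon a\ge0$. Since $v_\varepsilon\le1+C\varepsilon$, Taylor expansion gives $u\le v_\varepsilon\le1+2\varepsilon$. The summands of $\Theta(u)$ with index less than $j$ therefore vanish, and
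$$\Theta(u)=(-1)^je^{-j^2}\zeta\Big(\frac{u-1}\varepsilon\Big)+O\big(e^{-(j+1)^2}\big)\chi_{\{z<0\}}. \tag{20}$$

On a ball $B(x_0,r)\Subset S$ we have $u\to1$ uniformly. There $w=u-1-\varepsilon$ solves
$$-\varepsilon^2(\Delta w+c_\varepsilon w_z)+hw=O(\varepsilon^2),\qquad h\ge\tfrac14 .$$
Comparison with $\pm\big(C\varepsilon^2+e^{\kappa(|x-x_0|^2-r^2)/\varepsilon}\big)$, for small $\kappa$, gives $w(x_0)=O(\varepsilon^2)$. Hence
$$(u-1)/\varepsilon\to1\quad\text{pointwise in }S. \tag{21}$$

**Step 2: an almost empty strip.** From $\int_\Omega e_\varepsilon(v_\varepsilon)<0$ we get
$$\int_\Omega|\phi(v_\varepsilon)'|\le C,\qquad \int_\Omega W(v_\varepsilon)\le C\varepsilon,\qquad \int_\Omega G(y,v_\varepsilon)>0 .$$
Along a subsequence, $v_\varepsilon\to\chi_\omega$ a.e. with $\int_\omega k\ge0$, and $|\phi(v_\varepsilon)'|\,dy$ converges weakly to a finite measure.

Since $\int_\Omega k<0$ and $k\ge0$ off $(-1,1)$, the set $(-1,1)\setminus\omega$ has positive measure. Choose a point in it at which $v_\varepsilon\to0$ and which is not an atom of the limit measure. On a small fixed interval $I\subset(-1,1)$ around that point, $v_\varepsilon\le\frac14$ for large $j$. Thus $f(u)+\varepsilon a(y,u)\le-u/8$ on $I\times\mathbb R$.

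Test the wave equation with $e^{c_\varepsilon z}\chi^2u$, where $\chi(y)=e^{\operatorname{dist}(y,\mathbb R\setminus I)/(8\varepsilon)}-1$. This gives
$$\int e^{c_\varepsilon z}\Big(\varepsilon^2|\nabla(\chi u)|^2+\tfrac18\chi^2u^2\Big)\le\int e^{c_\varepsilon z}\varepsilon^2\chi'^2u^2\le\tfrac1{32}\int e^{c_\varepsilon z}(\chi^2+1)u^2 .$$
By (5), $\int e^{c_\varepsilon z}u^2\le C$. So the $H^1_{c_\varepsilon}$ norm of $u$ over the strip above the middle third of $I$ is $O(e^{-\kappa/\varepsilon})$. Cutting $u$ off in that strip produces a left part $u^-$ and a right part $u^+$ with
$$\Phi^\varepsilon_{c_\varepsilon}(u^-)+\Phi^\varepsilon_{c_\varepsilon}(u^+)\le Ce^{-\kappa/\varepsilon}.$$
Both terms are nonnegative by (K3).

**Step 3: reflection.** Apart from the odd term $\varphi\Theta$, the energy is even in $y$. Applying (K3) to $u^\pm(-y,z)$ gives
$$0\le\Phi^\varepsilon_{c_\varepsilon}(u^\pm)+2\int_{\{\pm y>1\}}e^{c_\varepsilon z}\varphi\,\Theta(u)\,dx .$$
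Take the sign $-$ for even $j$ and $+$ for odd $j$. By (20),
$$\int_{\{\pm y>1\}}e^{c_\varepsilon z}|\varphi|\,\zeta\Big(\frac{u-1}\varepsilon\Big)dx\le Ce^{j^2}\big(e^{-\kappa8^j}+e^{-(j+1)^2}\big)\to0 .$$
By (21) and Fatou's lemma, $S\cap\{y<-1\}$ is null in the even case, and $S\cap\{y>1\}$ is null in the odd case.

Every front meets $\{|y|>1\}$ in positive measure, because $\int_Sk\,d\mu=P(S)>0$. Hence the even and odd limits are not translates of each other. ∎

## 7. Proof of Theorem C

Put $\mathsf f=\varepsilon^{-2}f+\varepsilon^{-1}a$. Choose $\delta'>\delta$ with $f>0$ on $[1-\delta',1)$, and choose $\eta_0\in(0,\delta)$ with $f'<0$ on $[0,\eta_0]\cup[1-\eta_0,1+\eta_0]$. For small $\varepsilon$ we have $\bar u_\varepsilon\le1+\delta$ and
$$\begin{gathered}\mathsf f_u\le-1\ \text{ on }[0,\eta_0]\cup[1-\eta_0,1+\eta_0],\\ \mathsf f\ge1\ \text{ on }[1-\delta',1-\tfrac{\eta_0}2],\qquad \mathsf f\le-1\ \text{ on }[1+\tfrac{\eta_0}2,1+\delta].\end{gathered} \tag{22}$$

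Fix such an $\varepsilon$. **In this section $c$ denotes $c_\varepsilon$, $d\mu=e^{c_\varepsilon z}dx$, and constants may depend on $\varepsilon$.** Write $U=\bar u_\varepsilon$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, and let $\|\cdot\|_1$ be the $H^1_c$ norm.

Solutions stay in $[0,1+\delta]$. We may therefore redefine $\mathsf f=-u$ for $u<0$ and $\mathsf f=\mathsf f(y,1+\delta)$ for $u>1+\delta$. Let $L\ge1$ be its Lipschitz constant in $u$. In the moving frame,
$$u_t=\Delta u+cu_z+\mathsf f(y,u), \tag{23}$$
which is the $L^2(\mu)$ gradient flow of
$$J(u)=\int\Big(\tfrac12|\nabla u|^2-\int_0^u\mathsf f(y,s)\,ds\Big)d\mu .$$
Truncation to $[0,1+\delta]$ does not increase $J$, so $J\ge0$ on $H^1_c$ by (K3). From $0\le J(v+\varphi)\le J(v)+J'(v)\varphi+\frac L2\|\varphi\|_1^2$ we obtain
$$|J'(v)\varphi|\le C\sqrt{J(v)}\,\|\varphi\|_1. \tag{24}$$

### 7.1 A stability inequality without nondegeneracy

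**Lemma 5.** *There is $\theta>0$ with the following property. If $u\in H^1_c$ satisfies $0\le u\le1+\delta$, $|\nabla u|\le L_0$, $\|u\|=\|U\|$ and $E:=J(u)\le E_0$, then*
$$\|u-U\|_1\le C(L_0,E_0)\,E^\theta .$$

*Proof.* The bounds on $\|u\|$ and $\nabla u$ give $M=M(L_0)$ such that $u,U\le\eta_0$ for $z\ge M$.

Let $p_\pm=(u-U)_\pm$. Then $J(U+p_+)+J(U-p_-)=J(u)+J(U)=E$, and both terms on the left are nonnegative. By (24) and $J'(U)=0$, each $p\in\{p_+,p_-\}$ satisfies
$$\Big|\int(\nabla p\cdot\nabla\varphi+hp\varphi)\,d\mu\Big|\le C\sqrt E\,\|\varphi\|_1\qquad(\varphi\in H^1_c). \tag{25}$$
Here $h$ is a difference quotient of $-\mathsf f$, set equal to $1$ where $p=0$. Thus $|h|\le L$, and $h\ge1$ for $z\ge M$. Let $Q=\Omega\times(-1,1)$.

*Step 1: smallness propagates from $Q$.* Put $s=\sqrt E+\int_Qp\,dx$, which is bounded a priori. Choose $\lambda>c$ with $\lambda^2-c\lambda\ge L+1$, and a smooth $\varphi(z)>0$ equal to $e^{-\lambda|z|}$ for $|z|\ge1$. Off $Q$ we have $\varphi''+c\varphi'-h\varphi\ge\varphi$. Integration by parts in (25) therefore gives $\int p\varphi\,d\mu\le Cs$. Since $p$ is bounded,
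$$\int_{\{z<M\}}p^2d\mu\le C\inf_{T\ge0}\big(e^{\lambda T}s+e^{-cT}\big)\le Cs^{2\vartheta},\qquad \vartheta=\frac c{2(c+\lambda)} .$$
Taking $\varphi=p$ in (25) now gives
$$\|p\|_1\le C\Big(\sqrt E+\int_Qp\,dx\Big)^{\vartheta}. \tag{26}$$

*Step 2: one part is small.* One of $p_\pm$, call it $p$, vanishes on a set $Z\subset Q$ with $|Z|\ge|Q|/2$. Let $\varphi\in H^1_c$ solve the Neumann problem
$$-\Delta\varphi-c\varphi_z+(L+1)\varphi=\chi_Z .$$
Then $\varphi\ge0$ and $\|\varphi\|_1\le C$. Moreover $\varphi\ge\kappa$ on $Q$, uniformly in $Z$. Indeed, the data $0\le\chi\le\chi_Q$ with $\int\chi\ge|Q|/2$ form a weakly-\* compact set. By local $W^{2,r}$ estimates, the solution depends continuously on these data in $C(\overline Q)$. Each solution is positive on $\overline Q$ by the strong maximum principle and Hopf's lemma.

Test the equation for $\varphi$ with $p$ and compare with (25). We get $\int(L+1-h)p\varphi\,d\mu\le C\sqrt E$. Hence $\int_Qp\le C\sqrt E$, and (26) gives $\|p\|_1\le CE^{\vartheta/2}$.

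*Step 3: the other part is small.* The condition $\|u\|=\|U\|$ says that $\langle u+U,p_+\rangle=\langle u+U,p_-\rangle$. Since $U\ge\kappa$ on $Q$, the other part $\hat p$ satisfies $\int_Q\hat p\le C\|p\|\le CE^{\vartheta/2}$. Applying (26) to $\hat p$ proves the lemma with $\theta=\vartheta^2/2$. ∎

### 7.2 Convergence of the position

Assume $u_0\not\equiv0$, so that $u>0$ for $t>0$. The Neumann operator $-\Delta-c\partial_z$ is self-adjoint and nonnegative in $L^2(\mu)$, and $\mathsf f$ is Lipschitz. Standard parabolic theory therefore gives, for $t\ge1$,
$$u\in C^1_tL^2_c\cap C_tH^1_c,\qquad u_z(t)\in H^1_c,\qquad |\nabla u|\le L_0,\qquad \frac d{dt}J(u)=-\|u_t\|^2 .$$
Put $j(t)=J(u(t))$. If $j$ vanishes at some time, $u$ is a translate of $U$ from then on. So assume $j>0$.

Define $R(t)$ by $\|u(t)\|^2=e^{cR(t)}\|U\|^2$, and set
$$\hat u=u(y,z+R,t),\qquad \xi=u_t(y,z+R,t),\qquad w=\hat u-U,\qquad E=J(\hat u).$$
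Then
$$\|\hat u\|=\|U\|,\qquad j=e^{cR}E,\qquad j'=-e^{cR}\|\xi\|^2,\qquad |R'|\le C\|\xi\| .$$
Differentiating the identity $J(\hat u(y,z+s))=e^{-cs}E$ at $s=0$ gives
$$\langle\xi,\hat u_z\rangle=cE. \tag{27}$$

Introduce the corrected position
$$Y=R-\frac{\langle w,U_z\rangle}{\|U_z\|^2},\qquad |Y-R|\le C\|w\|\le C .$$
Since $w_t=R'\hat u_z+\xi$, identity (27) yields
$$\|U_z\|^2\,Y'=-cE+\langle\xi,w_z\rangle-R'\langle w_z,U_z\rangle\le-cE+C\|\xi\|\|w_z\|\le C\|w_z\|^2\,\frac{\|\xi\|^2}E .$$
Note that $\|\xi\|^2/E=-j'/j$.

Fix $B>0$. At times $t\ge1$ with $Y\ge-B$ we have $E\le C_Bj\le C_Bj(1)$. Lemma 5 gives $\|w_z\|^2\le C_Bj^{2\theta}$, and so $Y'\le-C_B(j^{2\theta})'$ at those times. Since $j$ is nonincreasing, it follows that
$$\max(Y,-B)+C_B\,j^{2\theta}\quad\text{is nonincreasing on }[1,\infty).$$
Thus $\max(Y,-B)$ has a finite limit for every $B$. Either $Y\to-\infty$, or $Y$ has a finite limit.

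In the first case $\|u(t)\|\to0$, and the smoothing estimate $\|u(t+1)\|_1\le C\|u(t)\|$ gives convergence to $0$ in $H^1_c$.

In the second case $R$ is bounded, and $\|\hat u_z\|\le C$ by Lemma 5. Then (27) gives $j'\le-\kappa j^2$, so $j\le C/t$ and $\|w\|_1\le Ct^{-\theta}$. Hence $R-Y\to0$, so $R$ has a limit $R_\varepsilon$, and $u\to U(y,z-R_\varepsilon)$ in $H^1_c$.

In both cases the gradient bound gives uniform convergence on each set $\{z\ge-M\}$.

### 7.3 Front-like data do not converge to zero

Assume (3). By (22), solutions of (23) that are independent of $z$ and start in $[1-\delta',1+\delta]$ enter $[1-\frac{\eta_0}2,1+\frac{\eta_0}2]$ and stay there. In that interval the flow is a strict contraction in the sup norm. So all these solutions converge uniformly to one equilibrium $v^*$.

Comparison gives $v_\varepsilon\le v^*$. By the strong maximum principle, either $v_\varepsilon\equiv v^*$ or $v_\varepsilon<v^*$ on $\overline\Omega$. We choose a cutoff accordingly.

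* If $v_\varepsilon\equiv v^*$, let $\chi\equiv1$ and $\eta=\eta_0/4$.
* Otherwise, let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\eta=\min\{\eta_0/4,\min(v^*-v_\varepsilon)\}$.

Let $p(y,t)$ be the solution with datum $1-\delta'$. For large $B$, the function $(p-Be^{z+(1+c+L)t})_+$ is a subsolution lying below $u_0$ at $t=0$. Hence there are $T$ and $z_0$ with $u(\cdot,T)\ge v^*-\eta$ for $z\le z_0$.

We now use a localized form of the Fife–McLeod subsolution [FM]:
$$\underline u=U(y,s)-r\chi(s),\qquad r=\eta e^{-t},\qquad s=z+s_0+K(\eta-r).$$
Since $\chi'\ge0$,
$$\underline u_t-\Delta\underline u-c\underline u_z-\mathsf f(y,\underline u)\le KrU_z+r(\chi+c\chi'+\chi'')+\mathsf f(y,U)-\mathsf f(y,U-r\chi).$$
For large $|s|$, the function $\chi$ is constant. There either $\chi=0$, or $\chi=1$ and $\mathsf f(y,U)-\mathsf f(y,U-r)\le-r$, by (22) and our extension of $\mathsf f$. In both cases the right side is nonpositive. On the remaining compact range of $s$ we have $U_z\le-\kappa$, and the other terms are $O(r)$. So $\underline u$ is a subsolution for large $K$.

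At $t=0$ we have $\underline u\le v^*-\eta$ everywhere. If $s_0$ is large, we also have $\underline u\le0$ for $z\ge z_0$. Comparison gives $u(\cdot,T+t)\ge\underline u(\cdot,t)$, and hence
$$\liminf_{t\to\infty}u(y,z,t)\ge U(y,z+s_0+K\eta)>0 .$$
This excludes the limit $0$ and proves Theorem C. ∎
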